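\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title[A short proof of the maximality of $\vec F_3$]
{A short proof of the maximality theorem for the oriented Thompson
subgroup $\vec F_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aiello and Nagnibeda proved that Jones's oriented subgroup $\vec F_3$ lies in
exactly three subgroups of the Brown-Thompson group $F_3$, that it yields a
non-parabolic maximal subgroup of infinite index in $F_3$, and that its
quasi-regular representation is irreducible. We give a short, self-contained
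proof. The colouring that defines $\vec F_3$ turns out to be reduction modulo
$4$ in $\IZ[1/3]$. As a result, a coset of $\vec F_3$ is determined by a finite
set of breakpoints, and maximality follows by taking symmetric differences of
such sets.
\end{abstract}
\maketitle

\section*{Introduction}
Jones introduced the oriented subgroup $\vec F$ of the Thompson group $F$ in
\cite{Jo14}, and its ternary analogue $\vec F_3\leq F_3$ in \cite{Jo18}, in
order to encode oriented links by tree diagrams. Both groups have since been
used to construct maximal subgroups. Savchuk \cite{Sav} had asked whether every
maximal subgroup of infinite index in $F$ is parabolic, that is, the stabilizer
of a point of $(0,1)$. Golan and M.~Sapir \cite{GS,GS2} obtained a
counterexample from $\vec F$.

The ternary case is the main theorem of Aiello and Nagnibeda \cite{AN}. They
showed that the only subgroups strictly containing $\vec F_3$ are $F_3$ and a
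subgroup $G_3\cong F_3$ of index two. They concluded that $F_3$ has a maximal
subgroup of infinite index which is isomorphic to $\vec F_3$ and fixes no point
of $(0,1)$. They also showed that $\vec F_3$ is its own commensurator, so that
the representation on $\ell^2(F_3/\vec F_3)$ is irreducible. Their proof of
maximality first finds generators of $\vec F_3$ by examining fourteen
configurations of carets. It then uses normal forms to show that each double
coset of $\vec F_3$ meets a copy of $F$, and finally appeals to the maximality
theorem for $\vec F$ \cite[Theorem 3.12]{GS2}.

Later work on maximal subgroups rests on Stallings $2$-cores and on criteria
for generating the whole group \cite{G22,GES,G26}. In particular, Golan and
E.~Sapir \cite{GES} found a non-parabolic maximal subgroup of infinite index,
isomorphic to $F_{2k-1}$, in every $F_k$, and Golan \cite{G26} proved with
transducers that $\vec F_3\cong F_4$.

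The proof given here needs no generators of $\vec F_3$, no normal forms, no
cores and no result about $F$ or $\vec F$. We attach to $g\in F_3$ the finite
set $S(g)$ of triadic points with odd numerator at which the slope of $g$
changes by an odd power of $3$. We check that $\vec F_3$ is defined by the
equation $S(g)=\emptyset$, and that it can move any finite set of such points
to any other of the same size. The rest follows from the chain rule.

Several ingredients are classical. The cocycle of slope jumps is a standard
tool, see \cite{Brin,Kai}. Matching intervals piece by piece, and conjugating
by a map whose breakpoints accumulate at an endpoint, are techniques of Bieri
and Strebel \cite{BS}. The symmetric difference argument is the usual one for
the permutation module of a symmetric group in characteristic two. What is new,
to our knowledge, is the description of $\vec F_3$ and of its cosets by means
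of $S$, and its use to prove maximality.

The paper is organized as follows. Section~\ref{sec-prelim} contains the
definitions, and Section~\ref{sec-cong} the description of $\vec F_3$. The
theorem of Aiello and Nagnibeda is proved in Section~\ref{sec-max}, as
Theorem~\ref{theo-max} and its two corollaries. Section~\ref{sec-extra} is not
needed for this. There we recover the two other results of \cite{AN} on
$\vec F_3$, namely its description as a stabilizer and its generating set.

\section{Preliminaries and notation}\label{sec-prelim}
Let $R=\IZ[1/3]$. We call $x\in R$ \textbf{even} if $x\in 2R$ and \textbf{odd}
otherwise, so that $a/3^m$ has the parity of the integer $a$. The set of odd
points of $(0,1)$ is denoted by $\CO$. It is dense in $[0,1]$. The symbol
$\equiv$ always means congruence modulo $4R$. Since $R/4R=\IZ/4\IZ$ and
$3\equiv-1$, for $k\in\IZ$ and $x\in R$ we have
\begin{equation}\label{eq-mod4}
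3^kx\equiv
\begin{cases}
x+2 & \text{if $k$ and $x$ are both odd,}\\
x & \text{otherwise.}
\end{cases}
\end{equation}

The group $F_3$ consists of the increasing piecewise linear homeomorphisms of
$[0,1]$ with slopes in $3^{\IZ}$ and finitely many breakpoints, all in $R$
\cite{Brown}. As in \cite{AN}, products are read from left to right:
$fg=g\circ f$. We put
\[
G_3:=\{g\in F_3 \mid \log_3 g'(1)\in 2\IZ\}.
\]
The standard generators $y_0,y_1,\ldots$ of $F_3$ all have slope $1/3$ at $1$.
Thus $G_3$ has index two and consists of the elements of even length.

A finite rooted planar ternary tree records a subdivision of $[0,1]$ by
repeated trisection. Its root is $[0,1]$, and the children of an internal
vertex are its three thirds. Every $g\in F_3$ is represented by a \textbf{tree
diagram} $(T_+,T_-)$, that is, by two such subdivisions
\[
0=p_0<p_1<\dots<p_{2n+1}=1,\qquad 0=q_0<q_1<\dots<q_{2n+1}=1,
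\]
such that $g$ maps each $[p_i,p_{i+1}]$ affinely onto $[q_i,q_{i+1}]$. The
lengths of these intervals are powers of $3$, hence odd. Therefore
\emph{$p_i$ and $q_i$ have the parity of $i$}.

To define Jones's graph, draw $T_+$ above the reflection of $T_-$ in a
horizontal strip, join corresponding leaves, and join the roots to the
boundary. The strip is cut into regions, numbered $0,\dots,2n+1$ from the left,
and those with even number are shaded. The graph $\Gamma(T_+,T_-)$ has the
shaded regions as vertices. Each internal vertex of $T_+$ or $T_-$ contributes
an edge between the two shaded regions that touch it. The \textbf{ternary
oriented subgroup} \cite{Jo18,AN} is
\[
\vec F_3:=\{(T_+,T_-)\in F_3\mid \Gamma(T_+,T_-)\text{ is $2$-colourable}\}.
\]

Region $i$ corresponds to the point $p_i$ in the upper tree and to $q_i$ in the
lower one. The four regions around an internal vertex $[a,a+3d]$ correspond to
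the points $a$, $a+d$, $a+2d$, $a+3d$. So the graph can be described without a
picture. For a tree $T$, let $\Gamma(T)$ have the even subdivision points as
vertices, and for each trisected interval $[a,a+3d]$ join the two even points
among these four. Then $\Gamma(T_+,T_-)$ is the union of $\Gamma(T_+)$ and
$\Gamma(T_-)$, with $p_i$ identified with $q_i$ for every even $i$.

\section{The ternary oriented group as a congruence subgroup}\label{sec-cong}
For $g\in F_3$, consider the finite set
\[
S(g):=\bigl\{x\in\CO \mid \log_3 g'(x^+)-\log_3 g'(x^-)\text{ is odd}\bigr\}.
\]

\begin{proposition}\label{prop-cong}
For $g\in F_3$ the following are equivalent:
\begin{enumerate}
\item[(a)] $g\in\vec F_3$;
\item[(b)] every affine piece $x\mapsto 3^kx+b$ of $g$ has $b\in 4R$;
\item[(c)] $S(g)=\emptyset$.
\end{enumerate}
Moreover, $g\in G_3$ if and only if $|S(g)|$ is even.
\end{proposition}

\begin{proof}
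Each trisection creates one new even point and joins it to an old one, so
$\Gamma(T)$ is connected. The ends of an edge differ by $2d$, where $d$ is a
power of $3$, and $2d\equiv 2$. Hence reduction modulo $4$ is a proper
colouring of $\Gamma(T)$ with the colours $0$ and $2$. By connectedness, it is
the only one in which the point $0$ has colour $0$. Thus, for a tree diagram of
$g$, condition (a) says that $p_i\equiv q_i$ for all even $i$.

Write $g(x)=3^{k_i}x+b_i$ on $[p_i,p_{i+1}]$. This interval has exactly one
even endpoint $e$, and $g(e)-e\equiv b_i$ by \eqref{eq-mod4}. So (a) and (b)
are equivalent.

We have $b_0=0$, and continuity at $p_i$ gives
$b_i-b_{i-1}=3^{k_{i-1}}p_i-3^{k_i}p_i$. By \eqref{eq-mod4}, this is congruent
to $2$ if $p_i\in S(g)$ and to $0$ otherwise. So (b) and (c) are equivalent.
Summing over $i$, we also get
\[
2|S(g)|\equiv b_{2n}=1-3^{k_{2n}}\equiv 2k_{2n}=2\log_3g'(1),
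\]
which is the last assertion.
\end{proof}

\begin{example}
The generator $y_0$ has slopes $3$, $1$, $1/3$ and breakpoints $2/9$, $1/3$.
Hence $S(y_0)=\{1/3\}$ and $y_0\notin\vec F_3$. The breakpoints $2/9$, $4/9$,
$2/3$ of $y_0y_3$ are all even, so $y_0y_3\in\vec F_3$.
\end{example}

\begin{lemma}\label{lem-chain}
For $f,g\in F_3$ and $h\in\vec F_3$ we have
\[
S(hg)=h^{-1}(S(g)),\qquad |S(f^{-1}g)|=|S(f)\sd S(g)|,
\]
where $\sd$ is the symmetric difference. In particular, $f\vec F_3=g\vec F_3$
if and only if $S(f)=S(g)$.
\end{lemma}

\begin{proof}
Elements of $F_3$ preserve $\CO$, since any triadic point is one of the $p_i$
in a sufficiently fine diagram. The chain rule therefore gives
$S(fg)=S(f)\sd f^{-1}(S(g))$. The first formula is the case $f=h$. Replacing
$g$ by $f^{-1}g$ gives $S(f)\sd S(g)=f^{-1}(S(f^{-1}g))$, and hence the second.
\end{proof}

\section{The subgroups of $F_3$ containing $\vec F_3$}\label{sec-max}
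We need one fact about the action of $\vec F_3$ on the interval.

\begin{lemma}\label{lem-trans}
For every $n\geq1$, the group $\vec F_3$ acts transitively on the $n$-element
subsets of $\CO$. Consequently, if $|S(g)|=n$, then every $n$-element subset of
$\CO$ equals $S(hg)$ for some $h\in\vec F_3$.
\end{lemma}

\begin{proof}
Call a homeomorphism between compact intervals \emph{admissible} if it has
finitely many pieces, all of the form $x\mapsto3^kx+b$ with $b\in4R$, and its
breakpoints lie in $R$. Inverses and composites of admissible maps are
admissible.

Take $u_1<\dots<u_n$ and $v_1<\dots<v_n$ in $\CO$, and put $u_0=v_0=0$ and
$u_{n+1}=v_{n+1}=1$. It suffices to map each $[u_i,u_{i+1}]$ admissibly onto
$[v_i,v_{i+1}]$, because by Proposition~\ref{prop-cong} these maps fit together
to an element of $\vec F_3$. Multiplication by $3$ is admissible and preserves
parity, so we may assume that both intervals have integer endpoints.

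Let $r<s$ be integers. If $s$ is odd, we can map $[r,s]$ admissibly onto
$[r,s+2]$, using $x\mapsto3x-2(s-1)$ on $[s-1,s]$ and the identity elsewhere.
If $r$ is odd, we can map it onto $[r-2,s]$ in the same way, using
$x\mapsto 3x-2(r+1)$ on $[r,r+1]$. All endpoints of our two intervals are odd,
except for the common left endpoint when $i=0$. Repeating these moves, we can
therefore map each of the two admissibly onto the smallest interval containing
both. This proves transitivity. The last assertion follows from
$S(hg)=h^{-1}(S(g))$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3]{AN}}]\label{theo-max}
Let $g\in F_3\setminus\vec F_3$. Then $\langle g,\vec F_3\rangle$ equals $G_3$
when $g$ has even length and $F_3$ when $g$ has odd length. In particular,
$\vec F_3$ is a maximal subgroup of $G_3$.
\end{theorem}

\begin{proof}
Put $K=\langle g,\vec F_3\rangle$ and $n=|S(g)|\geq1$. Choose two $n$-element
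subsets of $\CO$ with exactly $n-1$ points in common. By
Lemma~\ref{lem-trans} they are $S(k_1)$ and $S(k_2)$ for some $k_1,k_2\in K$,
and by Lemma~\ref{lem-chain} we have $|S(k_1^{-1}k_2)|=2$. Applying
Lemma~\ref{lem-trans} again, we see that every two-element subset of $\CO$ is
$S(k)$ for some $k\in K$.

We show that every $f\in G_3$ lies in $K$, by induction on the even number
$|S(f)|$. If it is zero, then $f\in\vec F_3$. Otherwise choose $k\in K$ such
that $S(k)$ is a two-element subset of $S(f)$. Then
$|S(k^{-1}f)|=|S(f)|-2$, so $k^{-1}f\in K$ and $f\in K$.

Thus $G_3\leq K$. Since $G_3$ has index two, $K$ is $G_3$ if $g\in G_3$ and is
$F_3$ otherwise. Finally, $\vec F_3\leq G_3$ by Proposition~\ref{prop-cong},
and the element $k_1^{-1}k_2$ shows that the inclusion is strict.
\end{proof}

To obtain a maximal subgroup of $F_3$ itself, we identify $G_3$ with $F_3$.
This is done in \cite[Proposition 2]{AN} with generators and relations; see
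\cite{BW} for the analogous statement in $F$. A conjugation is quicker.

\begin{lemma}\label{lem-conj}
There is an increasing homeomorphism $\phi$ of $[0,1]$ such that
$g\mapsto\phi\circ g\circ\phi^{-1}$ is an isomorphism from $G_3$ onto $F_3$.
\end{lemma}

\begin{proof}
Let $L$ be the group of increasing homeomorphisms of $[0,1]$ that, on each
$[0,c]$ with $c<1$, are piecewise linear with slopes in $3^{\IZ}$ and finitely
many breakpoints, all in $R$. Put $t(x)=(x+2)/3$. Then $F_3$ consists of the
elements of $L$ that agree near $1$ with a power of $t$, and $G_3$ of those
that agree near $1$ with a power of $t^2$.

Let $\phi$ map $[0,t^2(0)]=[0,8/9]$ onto $[0,t(0)]=[0,2/3]$, with slope $1$ on
$[0,5/9]$ and slope $1/3$ on $[5/9,8/9]$. Extend it by
$\phi(t^{2j}(x))=t^j(\phi(x))$ for $j\geq1$, and by $\phi(1)=1$. Then
$\phi\in L$ and $\phi\circ t^2=t\circ\phi$. So, for $j\in\IZ$, an element
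$g\in L$ agrees with $t^{2j}$ near $1$ exactly when
$\phi\circ g\circ\phi^{-1}$ agrees with $t^j$ near $1$.
\end{proof}

\begin{corollary}[{\cite[Corollary 1]{AN}}]\label{cor-max}
There is a maximal subgroup of infinite index in $F_3$ which is isomorphic to
$\vec F_3$ and fixes no point of $(0,1)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem-conj}, it suffices to check the three properties for
$\vec F_3$ inside $G_3$. Maximality is Theorem~\ref{theo-max}. We saw in its
proof that every two-element subset of $\CO$ is some $S(k)$. These elements $k$
lie in $G_3$, and in distinct cosets of $\vec F_3$ by Lemma~\ref{lem-chain}, so
the index is infinite. Given $x\in(0,1)$, choose $u,v\in\CO$ with $u<x<v$, and
$h\in\vec F_3$ with $h(u)=v$. Then $h(x)>v>x$.
\end{proof}

\begin{corollary}[{\cite[Corollary 2]{AN}}]\label{cor-irr}
The subgroup $\vec F_3$ is its own commensurator in $F_3$, and the
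representation of $F_3$ on $\ell^2(F_3/\vec F_3)$ is irreducible.
\end{corollary}

\begin{proof}
If $g\notin\vec F_3$, then by Lemmas~\ref{lem-chain} and~\ref{lem-trans} the
$\vec F_3$-orbit of the coset $g\vec F_3$ is infinite. So its stabilizer
$\vec F_3\cap g\vec F_3g^{-1}$ has infinite index in $\vec F_3$, which proves
the first claim.

The second follows by Mackey's argument \cite{Ma}. Let $\delta$ be the basis
vector of the trivial coset. All other $\vec F_3$-orbits are infinite, so the
only $\vec F_3$-invariant vectors are the multiples of $\delta$. A bounded
operator commuting with $F_3$ therefore sends $\delta$ to a multiple of itself.
As $\delta$ is cyclic, the operator is scalar.
\end{proof}

\begin{remark}
Lemmas~\ref{lem-chain} and~\ref{lem-trans} also determine the double cosets:
$f\in\vec F_3\,g\,\vec F_3$ if and only if $|S(f)|=|S(g)|$.
\end{remark}

\section{The stabilizer description and a generating set}\label{sec-extra}
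The weight of a ternary word, as defined in \cite[Section 2]{AN}, counts the
digits $1$, the digits $2$ preceded by an even number of $1$'s, and the digits
$0$ preceded by an odd number of $1$'s. Let $Z$ be the set of ternary fractions
$.a_1\cdots a_n$ for which both the weight and the number of $1$'s are even.

\begin{theorem}[{cf.\ \cite[Theorem 1]{AN}}]
We have $Z=4R\cap[0,1)$, and $\vec F_3$ is the stabilizer of $Z$ in $F_3$.
\end{theorem}

\begin{proof}
Let $N$ be the integer with ternary digits $a_1\cdots a_n$. It has the parity
of the number of $1$'s. Appending a digit $a=0,1,2$ replaces $N$ by $3N+a$.
Modulo $2$, this changes $\lceil N/2\rceil$ by $0,1,1$ respectively if $N$ is
even, and by $1,1,0$ if $N$ is odd. The weight changes in the same way, so it
has the parity of $\lceil N/2\rceil$. Hence $N/3^n\in Z$ if and only if $4$
divides $N$.

If $g\in\vec F_3$, then $g$ and $g^{-1}$ map $Z$ into itself by
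Proposition~\ref{prop-cong}. Conversely, let $g\in F_3$ preserve $Z$. The
domain of each piece $x\mapsto3^kx+b$ contains a point $z$ of the dense set
$Z$, so $b=g(z)-3^kz\in4R$.
\end{proof}

For the generating set we use some standard facts from \cite{Brown}. The
relations $y_l^{-1}y_my_l=y_{m+2}$ for $l<m$ present $F_3$, and all proper
quotients of $F_3$ are abelian \cite[Theorem 4.13]{Brown}. For a tree $T$ put
$[T]:=(T,V)$, where $V$ is the right vine with as many leaves as $T$, obtained
by always trisecting the last leaf. Number the leaves from $0$. Trisecting leaf
$i$ of $T$ multiplies $[T]$ on the right by $y_i$, unless it is the last leaf,
in which case $[T]$ does not change. The induction below is that of \cite{AN},
with Proposition~\ref{prop-cong} reducing the fourteen cases to two.

\begin{theorem}[{\cite[Theorem 2]{AN}}]
The nine elements $y_{2i+1}^2$, $y_{2i}y_{2i+2}$, $y_{2i}y_{2i+3}$ with
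$i=0,1,2$ generate $\vec F_3$. Each of the three families generates a copy of
$F_3$.
\end{theorem}

\begin{proof}
Call a tree \emph{balanced} if any two leaves that meet at an odd point have
depths of the same parity. Right vines are balanced, so by
Proposition~\ref{prop-cong} we have $[T]\in\vec F_3$ exactly when $T$ is
balanced. Any $h\in\vec F_3$ can be written as $[T_+][T_-]^{-1}$ with all
leaves of $T_+$ of equal depth, and then both factors lie in $\vec F_3$. So
$\vec F_3$ is generated by the elements $[T]$ with $T$ balanced.

Consider the following operations on trees.
\begin{enumerate}
\item[(A)] Trisect two leaves that meet at an odd point. This multiplies $[T]$
by some $y_{2i}y_{2i+3}$.
\item[(B)] Trisect a leaf, and then the child containing its odd endpoint. This
multiplies $[T]$ by some $y_{2i+1}^2$, by some $y_{2i}y_{2i+2}$, or by $1$.
\end{enumerate}
A trisection increases the depth by one on one side of one odd point, and
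creates one new odd point, between two siblings. So a tree is balanced after
(A) or (B) if and only if it was balanced before. Applying this to right vines
shows that the three families, with all $i\geq0$, lie in $\vec F_3$.

Let $T$ be balanced of depth $D$. If $D\leq1$, then $[T]=1$. Otherwise take a
vertex of depth $D-2$ that has grandchildren. Two of its children meet at an
odd point, so both or neither are trisected. If both are, $T$ arises from a
smaller tree by (A). If neither is, the third child is trisected, and $T$
arises by (B). By induction, the three infinite families generate $\vec F_3$.

Let $(z_i)_{i\geq0}$ be one of the families. For $m\geq 2l+2$ we have
$z_l^{-1}y_mz_l=y_{m+4}$, so $z_l^{-1}z_nz_l=z_{n+2}$ for $l<n$. Hence the
group generated by the family is generated by $z_0,z_1,z_2$ and is a quotient
of $F_3$. It is non-abelian because $z_0^{-1}z_1z_0=z_3\neq z_1$, and is
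therefore isomorphic to $F_3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} V. Aiello, T. Nagnibeda, \emph{On the oriented Thompson subgroup
$\vec F_3$ and its relatives in higher Brown-Thompson groups},
arXiv:1912.04730.

\bibitem{BS} R. Bieri, R. Strebel, \emph{On groups of PL-homeomorphisms of the
real line}, Math. Surveys Monogr. 215, Amer. Math. Soc., 2016,
arXiv:1411.2868.

\bibitem{BW} C. Bleak, B. Wassink, \emph{Finite index subgroups of
R.~Thompson's group $F$}, arXiv:0711.1014.

\bibitem{Brin} M. G. Brin, \emph{The chameleon groups of Richard J. Thompson:
automorphisms and dynamics}, Publ. Math. Inst. Hautes \'Etudes Sci. 84 (1996),
5--33.

\bibitem{Brown} K. S. Brown, \emph{Finiteness properties of groups}, J. Pure
Appl. Algebra 44 (1987), 45--75.

\bibitem{G22} G. Golan, \emph{On maximal subgroups of Thompson's group $F$},
arXiv:2209.03244.

\bibitem{G26} G. Golan, \emph{Higman--Thompson groups $F_n$ all the way down},
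arXiv:2607.04038.

\bibitem{GES} G. Golan, E. Sapir, \emph{On the generation problem in Thompson's
groups $F_n$}, arXiv:2606.00863.

\bibitem{GS} G. Golan, M. Sapir, \emph{On Jones' subgroup of R. Thompson group
$F$}, J. Algebra 470 (2017), 122--159.

\bibitem{GS2} G. Golan, M. Sapir, \emph{On subgroups of R. Thompson's group
$F$}, Trans. Amer. Math. Soc. 369 (2017), 8857--8878.

\bibitem{Jo14} V. F. R. Jones, \emph{Some unitary representations of Thompson's
groups $F$ and $T$}, J. Comb. Algebra 1 (2017), 1--44.

\bibitem{Jo18} V. F. R. Jones, \emph{On the construction of knots and links
from Thompson's groups}, in: Knots, Low-Dimensional Topology and Applications,
Springer Proc. Math. Stat. 284, 2019, arXiv:1810.06034.

\bibitem{Kai} V. A. Kaimanovich, \emph{Thompson's group $F$ is not Liouville},
arXiv:1602.02971.

\bibitem{Ma} G. W. Mackey, \emph{The theory of unitary group representations},
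University of Chicago Press, 1976.

\bibitem{Sav} D. Savchuk, \emph{Schreier graphs of actions of Thompson's group
$F$ on the unit interval and on the Cantor set}, Geom. Dedicata 175 (2015),
355--372.

\end{thebibliography}
\end{document}
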